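\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\ah}{\hat\alpha}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\ord}{{\cal O}}

\begin{document}

\title{The term linear in the electron mass in $(g-2)_\mu$\\ at four, five and more loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a factorization formula, valid at every order in QED, for the term linear in $M_e/M_\mu$ in the muon anomalous magnetic moment. If the external photon does not couple to an electron loop, this term is fixed by the leading-power result and the self energy of a static charge. We obtain it in closed form for the four-loop class with an internal light-by-light loop, and we determine it for eight five-loop sets. In the other diagrams its highest logarithms come from a Wilson coefficient that also governs the recoil corrections to the muonium hyperfine splitting. This yields the two highest logarithms of the complete linear term at all loop orders.
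\end{abstract}

\noindent PACS numbers: 12.20.Ds, 14.60.Ef, 36.10.Ee

\section{Introduction}

The measured value of $a_\mu=(g-2)_\mu/2$ and its Standard Model prediction are~\cite{exp,WP}
\begin{equation}
a_\mu^{\rm exp}=116\,592\,071.5(14.5)\times10^{-11},\qquad
a_\mu^{\rm th}=116\,592\,033(62)\times10^{-11}.
\end{equation}
The higher-order QED part of the prediction is dominated by closed electron loops. Their complete five-loop contribution is known only from numerical integration~\cite{AHKN}. Analytic calculations use the expansion
\begin{equation}
a_\mu=a^{[0]}+x\,a^{[1]}+\ord(x^2),\qquad x=\frac{M_e}{M_\mu},\qquad L=\ln\frac{M_\mu}{M_e},\qquad \ah=\frac\alpha\pi .
\label{eq:exp}
\end{equation}
Here $\alpha$ and the masses are on-shell quantities. At each order in $\ah$ the coefficients are polynomials in $L$, and such logarithms are understood in $\ord(x^2)$.

Steinhauser~\cite{St} reviewed the analytic calculation~\cite{Lee} of $a^{[0]}$ for four-loop diagrams with two or three electron loops. He attributed a 0.5\% deviation from the numerical result to the missing power corrections. Kurz et al.~\cite{K1,K2} later expanded all four-loop classes through $x^3$, in part with numerical master integrals. At five loops the leading power is known for vacuum polarization insertions in the one-loop vertex~\cite{BMM}. Power corrections are known for chains of insertions in a single photon line~\cite{La94,AGR,SLK}. We are not aware of analytic results for $a^{[1]}$ in other five-loop diagrams.

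In this paper we treat $a^{[1]}$ at all orders. In Section~\ref{sec:eft} we derive the factorization formula~(\ref{eq:master}). In Section~\ref{sec:line} we apply it to the diagrams in which the external photon is attached to the muon line. The new results there are the four-loop constant~(\ref{eq:IVd}), previously known to 6\%, and the five-loop terms in Table~\ref{tab:5l}. Section~\ref{sec:lbl} adds the diagrams in which the external photon couples to an electron loop. It ends with the two highest logarithms of the complete $a^{[1]}$ at every loop order, Eqs.~(\ref{eq:LL})--(\ref{eq:5l}).

Several ideas come from earlier work. Grozin~\cite{Gr} obtained the two-loop linear term in the heavy-particle effective theory. Grozin and Neubert~\cite{GN} found in the large-$\beta_0$ limit that the leading renormalon of the chromomagnetic coefficient divided by the pole mass has no abelian part. This is the analogue, for one dressed gluon, of the cancellation derived below. Linear light-mass terms in a pole mass were related to static sources by Hoang~\cite{Ho}. The static picture of the light-by-light logarithm at leading power is due to Yelkhovsky~\cite{Ye}.

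All statements hold order by order in perturbation theory. Like Refs.~\cite{K1,K2}, we rely on the expansion by regions~\cite{BS}, with hard and soft loop momenta.

\section{\label{sec:eft}Expansion for a heavy muon}

The mechanism is already visible at two loops. The diagram with an electron loop gives~\cite{El}
\begin{equation}
\ah^2\left[\frac L3-\frac{25}{36}+\frac{\pi^2}{4}\,x+\ord(x^2)\right].
\end{equation}
Compare this with the self energy of a static charge. In dimensional regularization the one-loop polarization function
\begin{equation}
\Pi(q)=2\int_0^1 dz\,z(1-z)\ln\left[1+z(1-z)\frac{q^2}{M_e^2}\right]
\label{eq:Pi}
\end{equation}
contributes
\begin{equation}
\frac12\int\frac{d^3q}{(2\pi)^3}\frac{4\pi\alpha}{q^2}\,\ah\,\Pi(q)
=\ah^2\,2\pi M_e\int_0^1dz\sqrt{z(1-z)}=\ah^2\,\frac{\pi^2}{4}M_e .
\end{equation}
The linear term in $a_\mu$ is therefore the relative shift of the muon mass. It cancels in the magnetic moment $e(1+a_\mu)/(2M_\mu)$. We now determine how far this persists.

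To keep track of the diagrams we multiply the coupling of the external photon to the electron by a parameter $\eta$. The external field still couples to a conserved current, and $a_\mu$ is linear in $\eta$. QED corresponds to $\eta=1$. For $\eta=0$ the external photon is attached to a muon or tau line. We take the external field to be static and purely magnetic.

The hard loop momenta, of order $M_\mu$ or $M_\tau$, generate the effective Lagrangian~\cite{CL,Ma}
\begin{align}
{\cal L}={}&h^\dagger iD_0h
+\frac{1}{2M_0}h^\dagger\left[\ve D^2+c_mM_e^2+e\,c_F\,\ve\sigma\cdot\ve B+e\,c_F'\,\ve\sigma\cdot\ve B_{\rm ext}\right]h
\nonumber\\
&+\frac{1}{M_0^2}h^\dagger\left[\frac{ie\,c_S}{8}\,\ve\sigma\cdot(\ve D\times\ve E-\ve E\times\ve D)
+c_A\,\ve\sigma\cdot\bar\psi\ve\gamma\gamma_5\psi\right]h+\dots
\label{eq:L}
\end{align}
The field $h$ describes the muon and $\psi$ the electron. The fields $\ve E$ and $\ve B$ belong to the quantized photon, while $\ve D$ also contains $\ve A_{\rm ext}$. For $\eta=1$ one has $c_F'=c_F$. The mass $M_0$ is the hard part of the muon pole mass, calculated with $M_e=0$. The coefficients depend on $M_0$, on the corresponding tau mass $M_{\tau,0}$, and on the $\overline{\rm MS}$ coupling at a scale $\mu$. They do not depend on $M_e$.

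The operator basis is restricted by the symmetry $\psi\to\gamma_5\psi$, $M_e\to-M_e$. It forbids $M_eh^\dagger h$ and $M_eh^\dagger\ve\sigma\cdot\ve Bh$, and it allows scalar and tensor electron bilinears only with a factor $M_e$. The dots in Eq.~(\ref{eq:L}) stand for the ordinary electron--photon Lagrangian, for higher orders, and for operators of order $1/M_0^2$ that do not contain the muon spin. The last of these cannot affect the magnetic moment before order $1/M_0^3$. Mixing of the external with the quantized photon belongs to one-particle reducible diagrams, which are not part of $a_\mu$.

The soft diagrams are those of the effective theory. Their only mass scale is $M_e$. At order $M_0^0$ they give the self energy of a static charge, which is the same for muon and tau:
\begin{equation}
M_\mu=M_0+sM_e+\ord(M_e^2/M_0),\qquad M_\tau=M_{\tau,0}+sM_e+\ord(M_e^2/M_0),\qquad
s=\sum_{n\ge2}s_n\ah^n .
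\label{eq:mass}
\end{equation}
On dimensional grounds the $s_n$ are pure numbers.

\medskip
\noindent{\it Soft diagrams with the external photon on the muon line do not change the magnetic moment through order $1/M_0^2$.}
\medskip

To show this, let the muon momentum change from $-\ve q/2$ to $\ve q/2$, and route $\ve q$ along the muon line. The magnetic moment is the coefficient of $\ve\sigma\cdot(\ve q\times\ve A_{\rm ext})$. The leading term of Eq.~(\ref{eq:L}) contains neither $\ve\sigma$ nor $\ve A_{\rm ext}$, and its propagators and vertices do not depend on the spatial momentum of the muon. At the order considered a diagram has at most two vertices of order $1/M_0$, or one of order $1/M_0^2$. This leaves four cases.

\begin{enumerate}
\item The external vertex is $\ve\sigma\cdot\ve B_{\rm ext}$ and all other vertices are spin independent. This vertex is already linear in $\ve q$, so we set $\ve q=0$ elsewhere. The Pauli matrix factors out and leaves an insertion of $h^\dagger h$ at zero momentum. Summed over its positions, the insertion is the energy derivative of the inverse propagator. It cancels against the wave function renormalization, and the tree-level value remains.
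\item The external vertex is $\ve\sigma\cdot\ve B_{\rm ext}$ and there is one vertex $\ve\sigma\cdot\ve B$. Again we may set $\ve q=0$ elsewhere. The loop integral is then a spatial vector that depends on no external vector, so it vanishes. The same applies to a single $\ve\sigma\cdot\ve B$ vertex in the wave function renormalization.
\item The external photon comes from $\ve D^2$. The spin must then come from a vertex $\ve\sigma\cdot\ve B$, which depends only on a photon momentum. The external vertex is either $\ve A_{\rm ext}\cdot\ve A$ or $\ve A_{\rm ext}\cdot(\ve p+\ve p')$, where $\ve p$ and $\ve p'$ are the adjacent muon momenta. In $\ve p+\ve p'$ the momentum $\ve q$ cancels. The diagram is independent of $\ve q$ and does not contribute.
\item The external photon comes from the spin-orbit operator. The vertex is $\ve\sigma\cdot(\ve A_{\rm ext}\times\ve E)$, and the diagram is again independent of $\ve q$.
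\end{enumerate}
This proves the statement. No assumption was made on the number or type of the soft electron loops.

In the remaining soft diagrams the external photon is attached to an electron loop, so they are proportional to $\eta$. At order $1/M_0$ they contain one vertex $\ve\sigma\cdot\ve B$. At order $1/M_0^2$ they contain $\ve\sigma\cdot\ve B$ together with $\ve D^2$, two vertices $\ve\sigma\cdot\ve B$, the spin-orbit vertex, or the four-fermion vertex. The $c_m$ term only shifts the muon energy and drops out on the mass shell. Dimensional analysis then gives
\begin{align}
\frac{1+a_\mu}{M_\mu}&=\frac{c_F'+\eta\,c_FS}{M_0}+\eta\,\frac{M_e}{M_0^2}\,R+\ord\left(\frac{M_e^2}{M_0^3}\right),
\label{eq:fact}\\
R&=c_FX_K+c_F^2X_F+c_SX_S+c_AX_A .
\label{eq:R}
\end{align}
The soft functions $S$ and $X_i$ depend only on $\ah$ and $\ln(\mu/M_e)$. By Furry's theorem $S$, $X_K$, $X_F$ and $X_S$ start at order $\ah^3$. The function $X_A$ starts at order $\ah$, with the triangle formed by the axial current, the external photon and one Coulomb photon.

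The leading power of Eq.~(\ref{eq:fact}) identifies $c_F'+\eta c_FS$ with $1+a^{[0]}$, evaluated at the masses $M_0$ and $M_{\tau,0}$. We eliminate these masses with Eq.~(\ref{eq:mass}) and expand to first order in $M_e$. The result is
\begin{equation}
\boxed{\;a^{[1]}=s\left[1-M_\mu\frac{\partial}{\partial M_\mu}-M_\mu\frac{\partial}{\partial M_\tau}\right]\left(1+a^{[0]}\right)+\eta R\;}
\label{eq:master}
\end{equation}
where the derivatives are taken at fixed $\alpha$ and $M_e$. Without tau loops the square bracket is $1-\partial/\partial L$.

The derivation is unchanged if there are several photons and several copies of the electron with generic charges. Each diagram then carries a product of scalar products of charge vectors, and these products distinguish the classes discussed below. Equation~(\ref{eq:master}) can therefore be applied class by class.

\section{\label{sec:line}External photon on the muon line}

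For $\eta=0$ the $n$-loop linear term requires only $s_2,\dots,s_n$ and $a^{[0]}$ up to $n-2$ loops. We label diagram classes as in Refs.~\cite{AHKN,K2}.

According to Eq.~(\ref{eq:master}), a polarization insertion contributes to $s_n$ the same amount as to the linear term of the one-loop vertex. These contributions can be taken from Refs.~\cite{El,La93,La94,K2}:
\begin{align}
s_2&=\frac{\pi^2}{4},\qquad s_3^a=-\frac{4\pi^2}{45},\qquad
s_3^b=\frac{79\pi^2}{27}-\frac{16\pi^2}{9}\ln2-\frac{13\pi^3}{18}=-5.677626,
\nonumber\\
s_4^{\rm I(a)}&=\frac{101\pi^4}{1536},\qquad s_4^{\rm I(b)}=-5.612322,\qquad
s_4^{\rm I(c)}=-3.15956(35),\qquad s_4^{\rm I(d)}=17.42(10).
\label{eq:sn}
\end{align}
Here $s_3^a$ comes from two one-loop insertions and $s_3^b$ from one two-loop insertion. The constant $s_4^{\rm I(b)}$ is known in closed form: it is twice the linear term in Eq.~(15) of Ref.~\cite{La94}. We obtained $s_4^{\rm I(c)}$ by subtracting it from the sum $-8.77188(35)$ given in Ref.~\cite{K2}.

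At four loops there is one further class, IV(d), in which an electron loop is joined to the muon line by four photons. Its linear term is the corresponding static energy, which we can evaluate exactly. Summed over the orderings along the line, the four photons are Coulomb photons. For a source of charge $Z$ the energy is $Z^4\ah^4s_4^{\rm IV(d)}M_e$. Its derivative with respect to $Z$ is the energy of a unit test charge, placed at the source, in the potential induced at order $Z^3$. Hence
\begin{equation}
4Z^3\,\ah^4s_4^{\rm IV(d)}M_e=-V_{\rm WK}(0),
\end{equation}
where $V_{\rm WK}$ is the Wichmann--Kroll potential energy~\cite{WK} of an electron near a positive source. Its short-distance expansion is~\cite{Bl}
\begin{equation}
V_{\rm WK}(r)=\frac{\alpha(Z\alpha)^3}{\pi}\left[\left(\frac{\pi^2}{6}-\frac79-\frac23\zeta_3\right)\frac1r
+\left(2\pi\zeta_3-\frac{\pi^3}{4}\right)M_e+\ord(M_e^2r)\right],
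\end{equation}
with $\zeta_n$ the Riemann zeta function. The value $V_{\rm WK}(0)$ is the dimensionally regularized integral of the Fourier transform. The $1/r$ term is the potential for $M_e=0$, and its integral is scaleless. After subtracting it the integrand falls like $M_e^2/q^4$, so the integral converges to the constant term of the expansion. We find
\begin{equation}
a^{[1]}\Big|_{\rm IV(d)}=\ah^4s_4^{\rm IV(d)},\qquad
s_4^{\rm IV(d)}=\frac{\pi^6}{16}-\frac{\pi^4\zeta_3}{2}=1.541189\ldots
\label{eq:IVd}
\end{equation}
The result of Ref.~\cite{K2} is $1.614(96)$. The same constant fixes the linear term of the $d_F^{abcd}d_F^{abcd}$ structure in the four-loop pole mass with two quark masses, which was recently computed semi-analytically~\cite{FLSS}.

For the other classes we need $a^{[0]}$ at $\eta=0$ through three loops~\cite{El,La93,LR96}. Omitting closed muon and tau loops,
\begin{align}
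a^{[0]}={}&\frac{\ah}{2}+\ah^2\left[p_2+\left(\frac L3-\frac{25}{36}\right)\right]
+\ah^3\left[p_3+\left(\frac43p_2L+p_3'\right)+\left(\frac L4+\frac{\zeta_3}{2}-\frac5{12}\right)\right.
\nonumber\\
&\left.+\left(\frac29L^2-\frac{25}{27}L+\frac{317}{324}+\frac{\pi^2}{27}\right)\right]+\dots
\label{eq:a0}
\end{align}
The three brackets at order $\ah^3$ come from a one-loop insertion in the two-loop vertex, a two-loop insertion in the one-loop vertex, and two one-loop insertions in the one-loop vertex. The photonic three-loop term $p_3=0.904979\ldots$ is known in closed form, and
\begin{align}
p_2&=-\frac{31}{16}+\frac{5\pi^2}{12}-\frac{\pi^2}{2}\ln2+\frac34\zeta_3=-0.344166,\\
p_3'&=\frac{115}{24}-\frac{79\pi^2}{54}+\frac{5\pi^2}{3}\ln2-\frac72\zeta_3+\frac{11\pi^4}{216}
-\frac{2\pi^2}{9}\ln^22-\frac{\ln^42}{9}-\frac83{\rm Li}_4\!\left(\tfrac12\right)=0.048720 .
\nonumber
\end{align}

Table~\ref{tab:4l} compares Eq.~(\ref{eq:master}) with the direct four-loop calculation. For the classes with a closed muon loop we give that loop its own mass $rM_\mu$ and treat it like the tau. The two-loop diagram with this insertion is a known function $T(r)$~\cite{El}, with $T(1)=\frac{119}{36}-\frac{\pi^2}{3}$ and $T'(1)=\frac{32}{3}-\frac{13\pi^2}{12}$. All digits agree. The formula also explains why the linear terms of I(a1), I(a2) and I(bc1) vanish.

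\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
class & Eq.~(\ref{eq:master}) & Ref.~\cite{K2}\\
\hline
II(a) & $\frac12s_3^b$ & $-2.83881$\\
II(bc0) & $\frac12s_3^a+s_2\left(\frac L3-\frac{37}{36}\right)$ & $-2.97459+0.822467\,L$\\
III & $s_2p_2$ & $-0.849197$\\
I(bc2) & $-s_2T'(1)$ & $\phantom{-}0.0626838$\\
II(bc1) & $s_2\left[T(1)+T'(1)\right]$ & $-0.0239766$\\
\hline
\end{tabular}
\caption{\label{tab:4l}Coefficients of $x\ah^4$. None of the numbers in the last column was used as input.}
\end{table}

At five loops, Eq.~(\ref{eq:master}) gives for the diagrams whose closed loops are all electron loops
\begin{equation}
a^{[1]}_5=s_5+\frac{s_4}{2}+s_3\left(1-\frac{\partial}{\partial L}\right)a^{[0]}_2+s_2\left(1-\frac{\partial}{\partial L}\right)a^{[0]}_3 ,
\end{equation}
where a subscript $n$ denotes the coefficient of $\ah^n$. Inserting Eqs.~(\ref{eq:sn}), (\ref{eq:IVd}) and~(\ref{eq:a0}) and sorting by topology gives Table~\ref{tab:5l}. Six of its entries are exact. Those for II(c) and II(d) contain numerically known four-loop constants. The five-loop sets I, II(e) and II(f) make up $s_5$, so their linear terms contain no logarithm.

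\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lll}
\hline
set & coefficient of $x\ah^5$ & numerical form\\
\hline
II(a) & $\frac{\pi^2}{18}L^2-\frac{67\pi^2}{180}L+\frac{3677\pi^2}{6480}+\frac{1165\pi^4}{27648}$ & $0.54831L^2-3.67369L+9.70490$\\
II(b) & $\frac12s_4^{\rm I(b)}+s_3^b\left(\frac L3-\frac{37}{36}\right)+s_2\left(\frac L4+\frac{\zeta_3}{2}-\frac23\right)$ & $-1.27569L+2.86722$\\
II(c) & $\frac12s_4^{\rm I(c)}$ & $-1.5798(2)$\\
II(d) & $\frac12s_4^{\rm I(d)}$ & $8.71(5)$\\
III(a) & $s_3^ap_2+s_2\left[\frac43p_2(L-1)+p_3'\right]$ & $-1.13226L+1.55441$\\
III(b) & $s_3^bp_2$ & $1.95405$\\
III(c) & $\frac{\pi^6}{32}-\frac{\pi^4\zeta_3}{4}$ & $0.77059$\\
IV & $s_2p_3$ & $2.23295$\\
\hline
\end{tabular}
\caption{\label{tab:5l}Five-loop linear terms from diagrams with electron loops only. Sets II(a)--(d), III(a,b) and IV are the photonic two-, three- and four-loop vertices with polarization insertions. Set III(c) is the four-loop class IV(d) with one more photon on the muon line.}
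\end{table}

The contributions $s_4/2$ to II(a) and II(b) arise when all insertions lie on one photon line. They were computed by Laporta~\cite{La94}. His value $101\pi^4/3072$ for II(a) is half the four-loop coefficient $6.40516$ of Ref.~\cite{K2}, which confirms Eq.~(\ref{eq:master}) at five loops.

\section{\label{sec:lbl}External photon on an electron loop}

For $\eta=1$ we also need $R$. We choose $\mu=M_e$, so that all logarithms reside in the Wilson coefficients. In this section we count $\ah L$ as being of order one. Thus $\ord(\ah^k)$ stands for terms $\ah^k(\ah L)^j$ with any $j\ge0$.

Let $\ah_l$ be the running coupling of the effective theory at $l=\ln(\mu/M_e)$. It obeys $d\ah_l/dl=\frac23\ah_l^2+\frac12\ah_l^3+\dots$ with $\ah_0=\ah+\ord(\ah^3)$. Define
\begin{equation}
\lambda(l)=\int_0^l\ah_{l'}^2\,dl',\qquad\text{so that}\qquad \ah_l=\ah+\tfrac23\lambda(l)+\ord(\ah^2).
\label{eq:run}
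\end{equation}
With $w=1-\frac23\ah L$, two-loop running gives
\begin{align}
\lambda\equiv\lambda(L)&=\frac{\ah^2L}{w}-\frac98\,\frac{\ah^2}{w^2}\left[\ln w+\frac{1-w^2}{2}\right]+\ord(\ah^3)
\nonumber\\
&=\ah^2L+\frac23\ah^3L^2+\ah^4\left(\frac49L^3+\frac12L^2\right)+\dots
\label{eq:lambda}
\end{align}

In an abelian theory the anomalous dimension of $c_F$ vanishes through two loops~\cite{GMPS}. Hence $c_F=1+\frac12\ah_L+\ord(\ah^2)$, and $c_S=2c_F-1$~\cite{Ma}. The first three terms of Eq.~(\ref{eq:R}) therefore equal a constant times $\ah^3$, up to $\ord(\ah^4)$. The two highest logarithms of $R$ come from $c_A$ alone.

The four-fermion operator is even under charge conjugation of the electron--photon sector. Only diagrams with an even number of photons ending on the muon line can therefore contribute to $c_A$ or to its anomalous dimension. Neither $h^\dagger\ve\sigma h$ nor the axial current is renormalized at one loop, so this anomalous dimension starts at two loops. In addition, the operators with coefficients $c_F$, $c_F^2$ and $c_S$ mix into the four-fermion operator, starting with two-photon exchange. We rescale $c_A$ and $X_A$ so that the leading mixing coefficient is one. To the required accuracy,
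\begin{equation}
\frac{dc_A}{dl}=-\gamma\,\ah_l^2\,c_A-\ah_l^2\left(1+g\,\ah_l+g'\ah_L\right),\qquad c_A(L)=d\,\ah_L^2 ,
\label{eq:RG}
\end{equation}
with constants $\gamma$, $g$, $g'$ and $d$. The term with $g'$ accounts for the corrections to $c_F$ and $c_S$.

At lowest order $c_A(l)=\lambda-\lambda(l)$. We insert this on the right-hand side, use Eq.~(\ref{eq:run}), and integrate with $d\lambda(l)=\ah_l^2dl$:
\begin{equation}
c_A(0)=\lambda+d\left(\ah+\tfrac23\lambda\right)^2+g\left(\ah\lambda+\tfrac13\lambda^2\right)
+g'\left(\ah+\tfrac23\lambda\right)\lambda+\tfrac12\gamma\lambda^2+\ord(\ah^3).
\end{equation}
Writing $X_A=X\ah(1+\xi\ah+\dots)$, we obtain
\begin{equation}
R=X\ah\left[(1+u\ah)\lambda+\frac\kappa2\lambda^2\right]+{\rm const}\cdot\ah^3+\ord(\ah^4),
\label{eq:RNLL}
\end{equation}
where
\begin{equation}
u=\xi+\tfrac43d+g+g',\qquad \kappa=\gamma+\tfrac23\left(\tfrac43d+g+2g'\right).
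\label{eq:uk}
\end{equation}
The constant $\kappa$ does not involve the matrix element. It is the same for every observable that is sensitive to $c_A$.

The constants $X$ and $u$ follow from known results. The logarithmic parts of the linear term in the light-by-light diagrams at three~\cite{LR93} and four loops~\cite{K1} are
\begin{equation}
\frac{4\pi^2}{3}L\,\ah^3+\left[\frac{8\pi^2}{9}L^2+\left(\frac{40\pi^2}{27}+\frac{31\pi^2}{9}-3\pi^3\right)L\right]\ah^4 .
\label{eq:known}
\end{equation}
The term $40\pi^2/27$ belongs to class IV(a0), and the rest of the single logarithm to IV(b). Hence
\begin{equation}
X=\frac{4\pi^2}{3},\qquad u=\frac{133}{36}-\frac{9\pi}{4}.
\end{equation}
Equation~(\ref{eq:RNLL}) then reproduces the coefficient $8\pi^2/9$.

To find $\kappa$ we use the muonium hyperfine splitting. Its recoil corrections are the spin-dependent electron--muon scattering amplitude at order $1/M_\mu^2$. They are described by the same Lagrangian and have the form~(\ref{eq:R}), with other soft functions. The diagrams with two exchanged photons, including their radiative corrections, give~\cite{EKS,EGS}
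\begin{equation}
\frac{\Delta E}{xE_F}=-3\ah L+\ah^2\left(-2L^2+\frac{13}{12}L+\dots\right)+\ah^3\left(-\frac43L^3+\frac43L^2+\dots\right),
\label{eq:hfs}
\end{equation}
where $E_F$ is the Fermi energy without the muon anomaly. The derivation of Eq.~(\ref{eq:RNLL}) shows that these logarithms must equal
\begin{equation}
-\frac{3}{\ah}\left[(1+u_H\ah)\lambda+\frac{\kappa_2}{2}\lambda^2\right].
\end{equation}
Here $u_H$ is $u$ with $\xi$ replaced by the correction $\xi_H$ to the electron matrix element, and $\kappa_2$ is the part of $\kappa$ with two exchanged photons. The leading logarithms match. The next ones give
\begin{equation}
u_H=-\frac{13}{36},\qquad \frac23u_H+\frac12+\frac{\kappa_2}{2}=-\frac49,\qquad\text{hence}\qquad\kappa_2=-\frac{38}{27}.
\end{equation}

It remains to add the diagrams with more exchanged photons. Three are excluded by charge conjugation. Four cannot occur in $d$, $g$ or $g'$, which multiply at most three powers of the coupling. The only missing piece is thus the part of $\gamma$ in which two additional photons connect the static muon to the electron line. Their sum is the Coulomb field of a point charge. In this field the $j=1/2$ Dirac solutions behave as $r^{\sqrt{1-\alpha^2}-1}$ near the origin. A bilinear operator renormalized at $\mu=1/r$ consequently grows as $\mu^{2-2\sqrt{1-\alpha^2}}=\mu^{\alpha^2+\dots}$ (see also Ref.~\cite{HP}). Its coefficient falls at the same rate, which adds $\pi^2$ to $\gamma$ in Eq.~(\ref{eq:RG}). Altogether
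\begin{equation}
\kappa=\pi^2-\frac{38}{27}.
\end{equation}

Three checks test the link between the two observables.

First, the value of $\kappa_2$ can be obtained without the $\ah^3$ term of Eq.~(\ref{eq:hfs}). The recoil logarithm has no term linear in the muon anomaly~\cite{EGS}, so $g'=0$. The axial charge of an on-shell electron gives $\xi_H=-\frac12$, and the singlet axial current contributes $-\frac32$ to $\gamma$~\cite{Ad}. Equation~(\ref{eq:uk}) then yields $\kappa_2=-\frac32+\frac23(u_H-\xi_H)=-\frac{38}{27}$.

Second, a closed muon loop in one of the two hard photons changes only the matching value of $c_A$. It adds $\ah^2(\frac{\pi^2}{3}-\frac{10}{9})$ to Eq.~(\ref{eq:hfs})~\cite{EGS}. The linear term of class IV(a1) must therefore be
\begin{equation}
-\frac{4\pi^2}{9}\left(\frac{\pi^2}{3}-\frac{10}{9}\right)=-9.5571,
\end{equation}
which is the number found in Ref.~\cite{K1}.

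Third, consider the part of $u-u_H=\xi-\xi_H$ due to electron vacuum polarization. Equation~(\ref{eq:known}) gives $\frac{10}{9}$ for $u$. The corresponding term $-\frac83\ah^2L$ in Eq.~(\ref{eq:hfs})~\cite{EGS} gives $\frac89$ for $u_H$. The difference $\frac29$ can be calculated directly. The triangle in $X_A$, with a constant external field~\cite{CMV}, leads to
\begin{equation}
X_A\propto\int_0^\infty dq\,f(q)\left[1+\ah\,\Pi(q)\right],\qquad
f(q)=1-\int_0^1\frac{dy}{1+y(1-y)q^2/M_e^2}.
\end{equation}
In dimensional regularization $\int dq\,f=-\pi^2M_e/2$. With $y=\sin^2(\theta/2)$, and $z=\sin^2(\phi/2)$ in Eq.~(\ref{eq:Pi}),
\begin{equation}
\frac{1}{M_e}\int_0^\infty dq\,f\,\Pi
=\frac{\pi^2}{4}-\frac\pi4\int_0^\pi d\phi\,\sin^3\phi\int_0^\pi d\theta\,\ln\left(1+\frac{\sin\phi}{\sin\theta}\right)
=\frac{\pi^2}{4}-\frac{13\pi^2}{36}=-\frac{\pi^2}{9}.
\end{equation}
The $\phi$ integral is done by parts, since the derivative of the $\theta$ integral is $2\ln\cot(\phi/2)$. The ratio of the two results is indeed $\frac29$.

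We now combine the two terms of Eq.~(\ref{eq:master}). Since $a^{[0]}=\ah/(2w)+\ord(\ah^2)$, the complete linear term of QED is
\begin{equation}
a^{[1]}=\frac{\pi^2}{4}\ah^2\left(1+\frac{\ah}{2w}\right)
+\frac{4\pi^2}{3}\,\ah\left[(1+u\ah)\lambda+\frac\kappa2\lambda^2\right]+{\rm const}\cdot\ah^3+\ord(\ah^4).
\label{eq:all}
\end{equation}
The constant affects only the known three-loop term. At $n=k+3\ge4$ loops, write $a^{[1]}_n=C_nL^{k+1}+C_n'L^{k}+\dots$. The coefficient of $(1-w)^k$ in $w^{-2}\ln w$ is $k-(k+1)H_k$, where $H_k=\sum_{j=1}^k1/j$. Expanding Eq.~(\ref{eq:all}) gives
\begin{align}
C_n&=\frac{4\pi^2}{3}\left(\frac23\right)^{k},
\label{eq:LL}\\
C_n'&=\pi^2\left(\frac23\right)^{k}\left\{\frac{541}{72}-\frac{9\pi}{2}
+\frac32\left[(k-1)\left(\pi^2-\frac{38}{27}\right)+(k+1)H_k-\frac{3k+1}{2}\right]\right\}.
\label{eq:NLL}
\end{align}
In particular, the sum of all five-loop diagrams has the linear term
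\begin{equation}
a^{[1]}_5=\frac{16\pi^2}{27}L^3+\left(\frac{497\pi^2}{162}-2\pi^3+\frac{2\pi^4}{3}\right)L^2+\ord(L)
=5.849\,L^3+33.206\,L^2+\ord(L).
\label{eq:5l}
\end{equation}
The term $2\pi^4/3$ comes from the Coulomb part of $\kappa$ and belongs to the diagrams with a six-photon electron loop.

For $M_\mu/M_e=206.768$ the two terms contribute $4.29$ and $4.57$ to the coefficient of $\ah^5$. The numerical result for all diagrams with electron loops is $742.18(87)$~\cite{AHKN}. It includes the full mass dependence, so Eq.~(\ref{eq:5l}) does not shift the prediction for $a_\mu$. Each of the two terms is about five times its uncertainty, and an analytic check of that result has to include them. The $L$ and $L^0$ terms in Eq.~(\ref{eq:5l}) remain open. They require $s_5$ and higher orders of $c_A$ and of the soft functions in Eq.~(\ref{eq:R}).

\begin{thebibliography}{99}
\bibitem{exp} D.~P.~Aguillard et al. (Muon $g-2$ Collaboration), Phys. Rev. Lett. 135 (2025) 101802.
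\bibitem{WP} R.~Aliberti et al., arXiv:2505.21476.
\bibitem{AHKN} T.~Aoyama, M.~Hayakawa, T.~Kinoshita and M.~Nio, Phys. Rev. Lett. 109 (2012) 111808.
\bibitem{St} M.~Steinhauser, {\it Towards analytic $(g-2)_\mu$ at four loops}, arXiv:1312.4688.
\bibitem{Lee} R.~Lee, P.~Marquard, A.~V.~Smirnov, V.~A.~Smirnov and M.~Steinhauser, JHEP 03 (2013) 162.
\bibitem{K1} A.~Kurz, T.~Liu, P.~Marquard, A.~V.~Smirnov, V.~A.~Smirnov and M.~Steinhauser, arXiv:1508.00901.
\bibitem{K2} A.~Kurz, T.~Liu, P.~Marquard, A.~V.~Smirnov, V.~A.~Smirnov and M.~Steinhauser, arXiv:1602.02785.
\bibitem{BMM} P.~A.~Baikov, A.~Maier and P.~Marquard, Nucl. Phys. B 877 (2013) 647.
\bibitem{La94} S.~Laporta, Phys. Lett. B 328 (1994) 522, hep-ph/9404204.
\bibitem{AGR} J.-P.~Aguilar, D.~Greynat and E.~de~Rafael, Phys. Rev. D 77 (2008) 093010.
\bibitem{SLK} O.~P.~Solovtsova, V.~I.~Lashkevich and L.~P.~Kaptari, arXiv:2406.16645.
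\bibitem{Gr} A.~G.~Grozin, arXiv:1305.4245.
\bibitem{GN} A.~G.~Grozin and M.~Neubert, hep-ph/9707318.
\bibitem{Ho} A.~H.~Hoang, hep-ph/0102292.
\bibitem{Ye} A.~S.~Yelkhovsky, Sov. J. Nucl. Phys. 49 (1989) 654.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B 522 (1998) 321.
\bibitem{El} H.~H.~Elend, Phys. Lett. 20 (1966) 682; 21 (1966) 720 (E).
\bibitem{CL} W.~E.~Caswell and G.~P.~Lepage, Phys. Lett. B 167 (1986) 437.
\bibitem{Ma} A.~V.~Manohar, Phys. Rev. D 56 (1997) 230.
\bibitem{La93} S.~Laporta, Nuovo Cim. A 106 (1993) 675; Phys. Lett. B 312 (1993) 495.
\bibitem{WK} E.~H.~Wichmann and N.~M.~Kroll, Phys. Rev. 101 (1956) 843.
\bibitem{Bl} J.~Blomqvist, Nucl. Phys. B 48 (1972) 95. The expansion is also quoted in D.~J.~Flynn, I.~P.~Grant and H.~M.~Quiney, arXiv:2405.11261.
\bibitem{FLSS} M.~Fael, F.~Lange, K.~Sch\"onwald and M.~Steinhauser, arXiv:2610.33164.
\bibitem{LR96} S.~Laporta and E.~Remiddi, Phys. Lett. B 379 (1996) 283.
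\bibitem{GMPS} A.~G.~Grozin, P.~Marquard, J.~H.~Piclum and M.~Steinhauser, arXiv:0707.1388.
\bibitem{LR93} S.~Laporta and E.~Remiddi, Phys. Lett. B 301 (1993) 440.
\bibitem{EKS} M.~I.~Eides, S.~G.~Karshenboim and V.~A.~Shelyuto, Phys. Lett. B 216 (1989) 405.
\bibitem{EGS} M.~I.~Eides, H.~Grotch and V.~A.~Shelyuto, Phys. Rept. 342 (2001) 63.
\bibitem{HP} R.~J.~Hill and R.~Plestid, arXiv:2309.15929.
\bibitem{Ad} S.~L.~Adler, Phys. Rev. 177 (1969) 2426.
\bibitem{CMV} A.~Czarnecki, W.~J.~Marciano and A.~Vainshtein, Phys. Rev. D 67 (2003) 073006.
\end{thebibliography}

\end{document}
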